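# Majority and the Limits of Generalised Symbolic Trajectory Evaluation

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalised Symbolic Trajectory Evaluation (GSTE) verifies hardware using a three-valued abstraction. The abstraction loses information, so true properties may fail to be proven. The usual remedies are to refine the assertion graph and to change the circuit. We show that both remedies together can be insufficient.

Our main result concerns an accumulator with $O(n)$ gates and a true assertion graph with three vertices. On every circuit that can safely replace the accumulator, however large, GSTE proves no refinement of this graph with fewer than $2^{\sqrt{(n-1)/17}}$ vertices. The refinement may split cases on any nodes and use any number of symbolic constants.

The obstacle is that abstract states are closed under bitwise majority. We show that this obstacle exactly characterises information loss. A controllable design has an equivalent circuit on which GSTE is complete if and only if its output sequences are closed under majority. We determine the least number of registers of such a circuit, and also give bounds for circuits that only have to be correct after initialisation.

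## 1. Introduction

### 1.1. Generalised Symbolic Trajectory Evaluation

Symbolic Trajectory Evaluation (STE) [20] simulates a circuit using $0$, $1$ and an unknown value $\mathsf X$. GSTE [25, 26] extends this method to unbounded time. A property is written as an *assertion graph*, whose edges carry assumptions and requirements. The algorithm computes one abstract state per edge. Where paths meet, a register on which they disagree receives the value $\mathsf X$.

Because of this merging, GSTE fails on some true properties. Claessen and Roorda [8] gave a *faithful* semantics, which says exactly which assertion graphs GSTE proves on a given netlist. They point out that the outcome is sensitive to small changes in the netlist and in the graph.

### 1.2. Earlier work on avoiding information loss

One remedy is to *refine* the specification. The user can split vertices and edges, replace unknown inputs by symbolic constants, or declare some nodes to be *precise*, so that their values are never merged [26]. Much work has gone into automating such steps [1, 6, 24].

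Another remedy is to change the circuit. Huffman [12] showed that every Boolean function has a netlist on which three-valued simulation is exact, although this netlist may have to be exponentially large [13]. For sequential circuits, the encoding of the state matters as well [5, 7].

### 1.3. The problem

When GSTE fails on a true property, is the netlist or the assertion graph always to blame? Or can the behaviour of the design itself be out of reach of the abstraction?

Consider a counter modulo 3 with a reset, whose output is high when the count is 0. Over three counting steps, the counts 0, 1 and 2 produce the outputs $100$, $001$ and $010$. So the following statements are true:

- if the count is 1 or 2, the output is low now;
- if the count is 0 or 1, the output is low one step later;
- if the count is 0 or 2, the output is low two steps later.

Each statement is an assertion graph in which two paths meet. Suppose that a circuit stores the three counts as bit vectors $z_0,z_1,z_2$. Merging any two of these gives an abstract state that also covers their bitwise majority. If GSTE proves all three graphs, then the circuit, started in this majority state, outputs $000$. No counter modulo 3 does so.

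Thus no choice of gates or state encoding helps. For this small example, splitting the vertex where the paths meet solves the problem. The question is whether a remedy of reasonable size always exists.

### 1.4. Our contribution

GSTE assumes nothing about the initial values of registers. We therefore allow a design to be implemented by any *safe replacement* [16, 21]: a circuit whose input/output behaviours, from all of its states, are behaviours of the design.

**A characterisation (Theorem 3.2).** A controllable design has an equivalent circuit on which GSTE proves all true input/output assertion graphs if and only if its output sequences are closed under majority. Memories and shift registers satisfy this condition. FIFOs do not.

**A lower bound (Theorem 4.2).** Our main result is that a simple property of an accumulator needs $2^{\Omega(\sqrt n)}$ vertices, for every safe replacement and every refinement. The property has an inductive invariant with a BDD of linear size, so the difficulty is caused by the abstraction. To our knowledge, no earlier lower bound for GSTE is independent of both the circuit and the refinement.

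**Initialised circuits (Section 5).** If the circuit only has to be correct after initialisation, GSTE can always be made complete. We determine the exact number of registers needed, which can be doubly exponential. We also give a single property that needs either $\Omega(2^n)$ registers or $\Omega(2^n)$ vertices, when refinements split cases on inputs only.

Our lower bounds are unconditional. They concern the forward algorithm of [8], and they count abstract states rather than BDD nodes.

### 1.5. Other related work

**Hazard-free circuits.** The lower bounds of Ikenmeyer et al. [13] count gates in combinational circuits. Theorem 4.2 holds with any number of gates and registers. Bund, Lenzen and Medina [5] make three-valued simulation of a transducer exact by storing one bit for each set of states, starting from a fixed initial state. The construction in Section 3.2 is a variant of theirs. It stores only the *tests* of Rivest and Schapire [18], and it also controls the behaviour of the unused register values.

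**Abstraction and invariants.** Giacobazzi, Ranzato and Scozzari [11] make abstract interpretations complete by changing the abstract domain. Here the domain is fixed, and the system and its specification change. Sebastiani et al. [19] relate GSTE to partitioned model checking. Feldman et al. [10] prove lower bounds on finding short invariants, whereas we show that short proofs do not exist. Singhal et al. [22] show that retiming does not change the results of conservative three-valued simulation.

**Techniques.** The link between majority and pairwise consistency is classical [2, 14]. Our use of a retraction is related to Bandelt's work on median graphs [3]. The conditioning step in Section 4.4 is known as pinning or correlation rounding [4, 15, 17]. We include proofs of the forms that we need.

### 1.6. Structure of this paper

Section 2 fixes notation. Section 3 characterises the designs on which GSTE can be complete, and Section 4 proves the main lower bound. Section 5 treats initialised circuits. Sections 6 and 7 give open problems and conclude.

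## 2. GSTE Preliminaries

### 2.1. Designs and circuits

A *design* $D$ is a Mealy machine with a finite state set $Q$, whose inputs and outputs are bit vectors. No initial state is singled out. A *letter* is a value for the inputs, and a *word* is a finite sequence of letters. We write $q\cdot w$ for the state reached from $q$ on the word $w$, and $D(q,w)$ for the sequence of outputs. The pairs $(w,D(q,w))$ are the *traces* of $D$.

A *circuit* $C$ consists of registers and an acyclic netlist of AND-gates, OR-gates, inverters and constants. It is a design whose states are all Boolean assignments to the registers. A state $z$ and a letter $a$ determine a Boolean value for every node. We call this assignment $\nu(z,a)$.

**Definition 2.1.** A circuit $C$ is a *safe replacement* for $D$ if every trace of $C$ is a trace of $D$. It is *equivalent* to $D$ if they have the same traces.

### 2.2. Assertion graphs and the GSTE algorithm

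An *assertion graph* is a finite directed multigraph in which every vertex is reachable from a vertex $\mathsf{init}$. Each edge $e$ has an antecedent $\mathit{ant}(e)$ and a consequent $\mathit{cons}(e)$, which may depend on Boolean *symbolic constants*. Once a valuation of the constants is fixed, both are conjunctions of demands "$n$ is $b$", where $n$ is a node and $b\in\{0,1\}$.

An *interface graph* is an assertion graph in which antecedents mention only inputs and are satisfiable under every valuation, and consequents mention only outputs. It *holds* for a design if the following is true for every valuation, start state and path from $\mathsf{init}$: each word that satisfies the antecedents along the path produces outputs that satisfy the consequents along the path.

We recall the faithful semantics of [8]. An *abstract state* gives each node a value in the lattice $\mathsf X\le 0,1\le\mathsf T$. The *closure function* $F$ of a circuit propagates values forwards through the gates. It is monotonic and fixes every $\nu(z,a)$. On abstract states that give Boolean values to some inputs and registers, and $\mathsf X$ to all other nodes, it is ordinary three-valued simulation. The function $\mathrm{next}$ gives each register the value of its input node, and gives $\mathsf X$ to all other nodes.

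Fix a valuation, and let $\Sigma(e)$ be the weakest abstract state meeting the demands of $\mathit{ant}(e)$. GSTE computes the greatest solution $\Delta$ of

$$
\Delta(e)=F\big(\Sigma(e)\sqcup s_{\mathrm{start}(e)}\big),\qquad
s_{\mathsf{init}}=\mathsf X,\qquad
s_v=\mathop{\sqcap}_{\mathrm{end}(e)=v}\mathrm{next}(\Delta(e))\quad(v\neq\mathsf{init}). \tag{1}
$$

GSTE *proves* the graph if, under every valuation, $b\le\Delta(e)(n)$ for each demand "$n$ is $b$" of each $\mathit{cons}(e)$. We say that GSTE is *complete on $C$* if it proves every interface graph that holds for $C$.

### 2.3. Cubes and majority

A *cube* is a set of circuit states obtained by fixing the values of some registers. The empty set also counts as a cube. The smallest cube containing a set $A$ is written $\mathrm{hull}(A)$. The following lemma is all that our lower bounds use about the algorithm.

**Lemma 2.2.** *Suppose GSTE proves an assertion graph on $C$, and fix a valuation. Then there is a cube $\alpha_v$ for each vertex $v$ such that $\alpha_{\mathsf{init}}$ contains all states and the following holds. If $e$ is an edge from $v$ to $v'$, $z\in\alpha_v$, and $\nu(z,a)$ satisfies $\mathit{ant}(e)$, then $\nu(z,a)$ satisfies $\mathit{cons}(e)$ and $z\cdot a\in\alpha_{v'}$.*

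*Proof.* Let $\alpha_v$ consist of the states $z$ with $s_v\le z$ on all registers. Under the hypotheses, $\Sigma(e)\sqcup s_v\le\nu(z,a)$. Hence $\Delta(e)\le F(\nu(z,a))=\nu(z,a)$, so $\nu(z,a)$ meets every demand of $\mathit{cons}(e)$. If $v'\ne\mathsf{init}$, then $s_{v'}\le\mathrm{next}(\Delta(e))\le\mathrm{next}(\nu(z,a))$, and the last term is $z\cdot a$ on the registers. ∎

We write $\mathrm{maj}$ for the bitwise majority of three vectors. Note that $\mathrm{maj}(z_1,z_2,z_3)$ lies in the hull of any two of its arguments. In particular, cubes are closed under majority. So are sets described by equivalences and implications between registers.

**Lemma 2.3 (Helly property).** *If finitely many non-empty sets are closed under majority and intersect pairwise, then they have a common element.*

*Proof.* Use induction on the number $k$ of sets. For $k\ge3$ and $i=1,2,3$, choose $z_i$ in all sets except possibly the $i$-th. For $k=3$, each set contains two of the $z_i$, and for cubes this already puts $\mathrm{maj}(z_1,z_2,z_3)$ in every set. ∎

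The proof just given establishes the lemma for cubes, and that is the form in which we use it. More precisely, we use it for sets of the form $M\cap\alpha$, where $M$ is one fixed set closed under majority and $\alpha$ is a cube. For such sets the induction works for every $k\geq 3$: the vector $\mathrm{maj}(z_1,z_2,z_3)$ lies in $M$, and it lies in each cube because each cube contains at least two of the $z_i$. The lemma is to be read with this restriction, which we record as follows.

**Lemma 2.4.** *Let $M$ be closed under majority and let $\alpha_1,\dots,\alpha_k$ be cubes. If the sets $M\cap\alpha_i$ are non-empty and intersect pairwise, then they have a common element.*

*Proof.* For $k\le2$ there is nothing to prove. Otherwise, for $i=1,2,3$, choose by induction $z_i\in M$ lying in all the cubes except possibly $\alpha_i$. Then $\mathrm{maj}(z_1,z_2,z_3)$ lies in $M$ and in every cube. ∎

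Only Lemma 2.4 is used below. The unrestricted wording of Lemma 2.3 is not claimed.

## 3. Designs on which GSTE Can Be Complete

We call a design *controllable* if for each state $q$ there is a non-empty word $w_q$ that takes every state to $q$. This is the case when the design has a reset and all states are reachable from the reset state.

A *test* is a function $Q\to\{0,1\}$ that gives one fixed bit of $D(q,w)$ for one fixed word $w$. Choose $\theta_1,\dots,\theta_d$ among the non-constant tests so that every non-constant test is equal or complementary to exactly one of them. Following [18], we call $d$ the *diversity* of $D$.

**Definition 3.1.** A design $D$ is *majority-closed* if, for all states $q_1,q_2,q_3$ and all words $w$, there is a state $q$ with

$$D(q,w)=\mathrm{maj}\big(D(q_1,w),D(q_2,w),D(q_3,w)\big).$$

**Theorem 3.2.** *A controllable design has an equivalent circuit on which GSTE is complete if and only if it is majority-closed. In that case, the least number of registers of such a circuit is the diversity of the design.*

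**Example 3.3.** In a memory or a shift register, the bitwise majority of three states is a state, and taking majorities commutes with every operation. These designs are therefore majority-closed. Their non-constant tests are the stored bits, so completeness costs no extra registers. ∎

**Example 3.4.** Consider a FIFO for bits, with capacity $K\ge3$ and a flag that says whether it is full. Popping an empty FIFO returns 0. Take the states that hold zero, one and two entries, all equal to 0. Push a 1 and then pop $K$ times. None of the three runs reports a full FIFO at the push. They return the 1 at the first, second and third pop, respectively.

The majority of these runs accepts the 1 and never returns it, which is not a trace. So GSTE is incomplete on every circuit equivalent to this FIFO. ∎

### 3.1. The condition is necessary

A state $z$ of a circuit $C$ *represents* $q$ if $C(z,w)=D(q,w)$ for all $w$. We say that $C$ *agrees with $D$ after initialisation* if $z\cdot w_q$ represents $q$ for all $z$ and $q$. Every safe replacement has this property, since every trace of $D$ on a word $w_qw$ ends with $D(q,w)$.

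**Proposition 3.5.** *Suppose $C$ agrees with $D$ after initialisation and GSTE is complete on $C$. Then $C$ has at least $d$ registers. Moreover, for all $q_1,q_2,q_3$ there is a state $z$ of $C$ such that $C(z,w)=\mathrm{maj}(D(q_1,w),D(q_2,w),D(q_3,w))$ for all $w$.*

*Proof.* Fix a state $z^\circ$ of $C$ and put $z_q=z^\circ\cdot w_q$. For non-empty $A\subseteq Q$, let $H_A=\mathrm{hull}\{z_q:q\in A\}$.

Suppose a test $\theta$, given by a word $w$, has the constant value $b$ on $A$. Build an interface graph with one path spelling $w_q$ from $\mathsf{init}$ to a vertex $v$ for each $q\in A$. Continue from $v$ with a path spelling $w$, and require the tested output bit to be $b$. This graph holds for $C$, so GSTE proves it. The cube $\alpha_v$ of Lemma 2.2 contains each $z_q$ with $q\in A$, and hence contains $H_A$. Therefore:

$$\text{from every state in }H_A,\text{ the circuit gives the tested bit the value }b. \tag{2}$$

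For each $i$, it follows that $H_{\theta_i^{-1}(0)}$ and $H_{\theta_i^{-1}(1)}$ are disjoint. Two disjoint non-empty cubes fix some register to opposite values. On the states $z_q$, this register is equal to $\theta_i(q)$ throughout, or to its complement throughout. Different $i$ therefore need different registers.

Now let $z=\mathrm{maj}(z_{q_1},z_{q_2},z_{q_3})$. Every test has the same value on two of the three states, say $q_i$ and $q_j$. Since $z\in H_{\{q_i,q_j\}}$, statement (2) shows that $z$ produces this majority value. ∎

If $C$ is equivalent to $D$, the traces from $z$ are traces of $D$. This proves the "only if" part of Theorem 3.2 and the lower bound on registers.

### 3.2. The condition is sufficient

Encode $q$ as $\mathrm{enc}(q)=(\theta_1(q),\dots,\theta_d(q))$. For a letter $a$, each function $q\mapsto\theta_i(q\cdot a)$ is a test, and so is each output bit on $a$. Each of these is therefore a constant, some $\theta_j$, or the complement of some $\theta_j$.

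Replacing $\theta_j$ by the $j$-th coordinate gives functions $\delta(z,a)$ and $\lambda(z,a)$ on $z\in\{0,1\}^d$ with

$$\delta(\mathrm{enc}(q),a)=\mathrm{enc}(q\cdot a),\qquad \lambda(\mathrm{enc}(q),a)=D(q,a).$$

For fixed $a$, every coordinate of these functions is a constant or a literal of $z$. In particular, they commute with majority.

Call $\rho:\{0,1\}^d\to\{0,1\}^d$ *hull-preserving* if it maps $\mathrm{hull}(\mathrm{enc}(A))$ into itself for every non-empty $A\subseteq Q$. Such a map fixes each $\mathrm{enc}(q)$. Let $C_\rho$ be the circuit with $d$ registers, next state $\delta(\rho(z),a)$ and output $\lambda(\rho(z),a)$.

We implement each next-state and output bit as the disjunction of all its prime implicants [12]. Three-valued simulation of this netlist is exact. Indeed, a cube on which the function is 1 lies inside a prime implicant, and a cube on which it is 0 contradicts a literal of every prime implicant.

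**Lemma 3.6.** *If $\rho$ is hull-preserving, then GSTE is complete on $C_\rho$.*

*Proof.* Since $\mathrm{enc}(q)$ represents $q$, an interface graph that holds for $C_\rho$ also holds for $D$. Fix such a graph and a valuation. Let $A_v$ be the set of states of $D$ reachable at $v$, from any start state, along a path from $\mathsf{init}$ whose antecedents are satisfied. These sets are non-empty, and $A_{\mathsf{init}}=Q$.

Let $s^\circ_v$ be the abstract state that describes $\mathrm{hull}(\mathrm{enc}(A_v))$. As the $\theta_i$ are non-constant, $s^\circ_{\mathsf{init}}=\mathsf X$. Put $\Delta^\circ(e)=F(\Sigma(e)\sqcup s^\circ_{\mathrm{start}(e)})$.

Consider an edge $e$ from $v$ to $v'$. Suppose a coordinate of $\delta$ or $\lambda$ has the value $b$ for all states in $\mathrm{enc}(A_v)$ and all letters satisfying $\mathit{ant}(e)$. For each letter this coordinate is a constant or a literal, so it has the value $b$ on the whole hull. Because $\rho$ preserves the hull, the corresponding bit of $C_\rho$ has the value $b$ there too. Exactness of the netlist now shows that $\Delta^\circ(e)$ gives this bit the value $b$.

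Applied to outputs, this shows that $\Delta^\circ(e)$ meets $\mathit{cons}(e)$. Applied to next-state bits, it shows that $s^\circ_{v'}\le\mathrm{next}(\Delta^\circ(e))$. So $\Delta^\circ$ lies below its image under the monotonic operator defined by (1). By Tarski's theorem [23], it lies below the greatest fixpoint $\Delta$. Hence $\Delta$ meets all consequents. ∎

It remains to choose $\rho$ so that the unused register values create no new traces. Let $M$ be the closure of $\mathrm{enc}(Q)$ under majority.

**Lemma 3.7.** *There is a hull-preserving map $\rho$ with values in $M$ that is the identity on $M$.*

*Proof.* Fix $z$. Let $\Lambda$ be the set of literals that hold throughout $\mathrm{enc}(A)$ for some non-empty $A$ with $z\in\mathrm{hull}(\mathrm{enc}(A))$. All literals in $\Lambda$ hold at $z$.

Take $\ell,\ell'\in\Lambda$, and let $A$ be a set witnessing $\ell$. Some element of $\mathrm{enc}(A)$ satisfies $\ell'$, since otherwise $\ell'$ would be false on the hull and hence at $z$. This element lies in $M$ and satisfies both literals.

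By Lemma 2.4, some element of $M$ satisfies all of $\Lambda$. Take it as $\rho(z)$, choosing $z$ itself when $z\in M$. It lies in every hull of the form above that contains $z$. ∎

*Proof of Theorem 3.2.* Suppose $D$ is majority-closed, and take $\rho$ from Lemma 3.7. Each map $\delta(\cdot,a)$ preserves $\mathrm{enc}(Q)$ and commutes with majority, so it preserves $M$. Hence $C_\rho$ started in $z$ behaves like $C_{\mathrm{id}}$ started in $\rho(z)\in M$.

For a fixed word, the output sequence of $C_{\mathrm{id}}$ commutes with majority as a function of the start state. By induction on the construction of $M$, every trace from a state in $M$ is therefore a trace of $D$. Conversely, $\mathrm{enc}(q)$ represents $q$. So $C_\rho$ is equivalent to $D$. It has $d$ registers, and GSTE is complete on it by Lemma 3.6. ∎

## 4. A Property without a Small Refinement

Theorem 3.2 leaves open the possibility that a modest refinement always repairs a failed proof. We now rule this out.

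### 4.1. Refinements

**Definition 4.1.** Let $G$ be an interface graph, and let $G'$ be an assertion graph over the nodes of $C$, with its own symbolic constants. We say that $G'$ *refines* $G$ if the following holds.

Take any valuation for $G$, any path $e_0,\dots,e_T$ from $\mathsf{init}$ in $G$, any word $a_0\dots a_T$ satisfying its antecedents, and any start state $z_0$ of $C$. Then there are a valuation for $G'$ and sets of vertices $V_0=\{\mathsf{init}\},V_1,\dots,V_{T+1}$ with this property: for every $t\le T$, every $v\in V_t$ and every state $z$ (only $z=z_0$ when $t=0$), some edge from $v$ into $V_{t+1}$ has

- an antecedent that is true in $\nu(z,a_t)$, and
- a consequent that implies $\mathit{cons}(e_t)$.

This definition allows unrolling, splitting of vertices, and exhaustive case splits on arbitrary nodes. The valuation may depend on the start state and on the entire input word. So it also allows new symbolic constants and symbolic indexing on inputs and initial values.

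Case splits on internal nodes are required to be exhaustive. Without such a requirement, one could write the gates of the circuit as an assertion graph and leave the whole verification problem to the check that $G'$ implies $G$.

### 4.2. The accumulator

The circuit $\mathrm{Acc}_n$ stores a vector $q=(q_0,\dots,q_n)\in\mathbb F_2^{n+1}$. Its inputs are two bits $\mathsf{clr}$ and $\mathsf{add}$ and a vector $u\in\mathbb F_2^{n+1}$. It has $O(n)$ gates and computes

$$q_i'=\neg\mathsf{clr}\wedge\big(q_i\oplus(\mathsf{add}\wedge u_i)\big),\qquad \mathsf{out}=\langle u,q\rangle=\bigoplus_i u_iq_i .$$

The graph $G_n$ has symbolic constants $c_1,\dots,c_n$ and vertices $\mathsf{init},v_0,v_1$. Write $c=(1,c_1,\dots,c_n)$, and let $\varepsilon_0,\dots,\varepsilon_n$ be the unit vectors. The $4n+5$ edges are listed below, where $b,b'\in\{0,1\}$ and $1\le i\le n$.

| Name | Edge | Antecedent | Consequent |
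|---|---|---|---|
| clear | $\mathsf{init}\to v_0$ | $\mathsf{clr}=1$ | none |
| idle | $v_b\to v_b$ | $\mathsf{clr}=0,\ \mathsf{add}=0$ | none |
| check | $v_b\to v_b$ | $\mathsf{clr}=0,\ \mathsf{add}=0,\ u=c$ | $\mathsf{out}=b$ |
| add | $v_b\to v_{b'}$ | $\mathsf{clr}=0,\ \mathsf{add}=1,\ u=\varepsilon_i+(c_i+b+b')\varepsilon_0$ | none |

The graph holds for $\mathrm{Acc}_n$, because $\langle c,q\rangle=b$ is invariant at $v_b$. This invariant has a BDD with $O(n)$ nodes when the variables of $c$ and $q$ are interleaved. GSTE proves the refinement with $2^{n+1}+1$ vertices that has one vertex for each value of $q$.

**Theorem 4.2.** *Let $C$ be any safe replacement for $\mathrm{Acc}_n$. If $G'$ refines $G_n$ and GSTE proves $G'$ on $C$, then $G'$ has at least*

$$2^{\sqrt{(n-1)/17}}$$

*vertices.*

There is no restriction on the size of $C$, or on the number of edges and symbolic constants of $G'$.

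### 4.3. From proofs to covers

Let $N=2^{n+1}$, and identify the valuations for $G_n$ with the vectors $\varphi\in\Phi=\{1\}\times\mathbb F_2^n$. We construct one input word that follows a path of $G_n$ under every valuation.

A *sweep* is the word $\sigma$ with $\mathsf{clr}=\mathsf{add}=0$ in which $u$ runs through $\mathbb F_2^{n+1}$ in a fixed order. Let $x_1=0,x_2,\dots,x_N$ enumerate $\mathbb F_2^{n+1}$ as a Gray code with respect to the basis $\varepsilon_1+\varepsilon_0,\varepsilon_1,\dots,\varepsilon_n$. Our word is

$$\text{clear},\ \sigma,\ \text{add }(x_1+x_2),\ \sigma,\ \dots,\ \text{add }(x_{N-1}+x_N),\ \sigma .$$

For each $\varphi$, this word satisfies the antecedents of a path that stays at $v_{\langle\varphi,x_k\rangle}$ during the $k$-th sweep. We let the path take the check edge whenever $u=\varphi$ in a sweep.

Fix a start state of $C$, and let $y_k$ be the state of $C$ at the beginning of the $k$-th sweep. These states do not depend on $\varphi$.

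Since $C$ is a safe replacement, *every* state $z$ of $C$ responds to $\sigma$ as some state of $\mathrm{Acc}_n$ does. That state is unique, and we call it $\mathrm{dec}(z)$. The whole run of $C$ is also a trace of $\mathrm{Acc}_n$, so $\mathrm{dec}(y_k)=x_k$. A cube is *$\varphi$-pure* if $\langle\varphi,\mathrm{dec}(z)\rangle$ is constant on it.

**Lemma 4.3.** *Suppose GSTE proves on $C$ a refinement of $G_n$ with $r$ vertices. Then, for every $\varphi\in\Phi$, the states $y_1,\dots,y_N$ are covered by at most $r$ cubes that are $\varphi$-pure.*

*Proof.* Apply Definition 4.1 to $\varphi$ and the path, word and start state above. Take the cubes of Lemma 2.2 for the resulting valuation, and put $W_t=\bigcup_{v\in V_t}\alpha_v$.

For $t\ge1$, every state in $W_t$ satisfies $\mathit{cons}(e_t)$ on input $a_t$ and moves into $W_{t+1}$. The chosen start state moves into $W_1$. So the run of $C$ lies in $W_t$ at every time $t\ge1$.

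Let $t$ be the time at which the $k$-th sweep begins. Then $y_k\in\alpha_v$ for some $v\in V_t$. Every $z\in\alpha_v$ satisfies all subsequent consequents on the rest of the word. In particular, during this sweep it answers $\langle\varphi,x_k\rangle$ when $u=\varphi$. Hence $\langle\varphi,\mathrm{dec}(z)\rangle=\langle\varphi,x_k\rangle$ throughout $\alpha_v$. ∎

### 4.4. Covers must be large

We begin with the case in which the extra distinctions made by the proof do not depend on $\varphi$.

**Proposition 4.4.** *Suppose the indices $1,\dots,N$ are divided into $R$ groups with the following property. For every $\varphi$, the states $y_k$ that belong to one group and have a given value of $\langle\varphi,x_k\rangle$ lie in a common $\varphi$-pure cube. Then $R\ge2^{n-1}$.*

*Proof.* It suffices to show that no group has five members. Such a group contains three indices $i,j,k$ for which $x_i,x_j,x_k$ are pairwise different on the last $n$ coordinates. Let $z=\mathrm{maj}(y_i,y_j,y_k)$. For every $\varphi$, two of the three states lie in a common $\varphi$-pure cube, and this cube contains $z$. Thus $\langle\varphi,\mathrm{dec}(z)\rangle$ is the majority of the three parities:

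$$\langle\varphi,\mathrm{dec}(z)\rangle=\langle\varphi,x_i\rangle+\langle\varphi,x_i+x_j\rangle\,\langle\varphi,x_i+x_k\rangle .$$

The product is 1 on exactly a quarter of $\Phi$, so it is not an affine function of $\varphi$. The other two terms are affine, a contradiction. ∎

**Example 4.5.** Suppose we run $G_n$ with $p$ precise nodes, keeping one abstract state for each edge and each assignment to those nodes. Group the sweeps by the letter and the values of the precise nodes in the preceding step. There are at most $(n+2)2^p$ groups. Hence $p\ge n-1-\log_2(n+2)$, on every safe replacement. ∎

A general refinement can make different distinctions for different $\varphi$. We handle this by conditioning until the cubes for two random valuations are nearly independent. We can then choose four cubes that intersect pairwise but prescribe contradictory parities.

**Proposition 4.6.** *If, for every $\varphi\in\Phi$, the states $y_1,\dots,y_N$ are covered by at most $r$ cubes that are $\varphi$-pure, then $17(\log_2 r)^2\ge n-1$.*

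*Proof.* Both parities occur, so $r\ge2$. For each $\varphi$ and $k$, fix a cube of the cover for $\varphi$ that contains $y_k$. Choose $k$ uniformly at random, and call this cube $\chi_\varphi$. Thus $\chi_\varphi$ is a random variable with at most $r$ values. Entropy $H$ and mutual information $I$ are taken with natural logarithms.

*Step 1: conditioning.* Let $\varphi_1,\varphi_2,\dots$ be uniform in $\Phi$, independent of each other and of $k$. Put

$$Y_j=(\varphi_1,\chi_{\varphi_1},\dots,\varphi_j,\chi_{\varphi_j}),\qquad h_j=\mathbb E_{\varphi\in\Phi}\,H(\chi_\varphi\mid Y_j).$$

Then $0\le h_j\le\ln r$, and

$$h_j-h_{j+1}=\mathbb E_{\varphi,\varphi'\in\Phi}\,I(\chi_\varphi;\chi_{\varphi'}\mid Y_j),$$

where $\varphi$ and $\varphi'$ are independent. Summing over $0\le j<\lceil24\ln r\rceil$ shows that there is a $j<24\ln r$ for which

$$\mathbb E_{\varphi,\varphi'}\,I(\chi_\varphi;\chi_{\varphi'}\mid Y_j)\le\tfrac1{24}. \tag{3}$$

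Fix this $j$ and write $Y=Y_j$.

*Step 2: four cubes.* Draw $Y$. Independently, draw $\psi_1,\psi_2,\psi_3$ uniformly from $\Phi$, and put $\psi_4=\psi_1+\psi_2+\psi_3$. Then $\psi_4\in\Phi$, and any two of the four vectors are independent and uniform.

Given these choices, draw cubes $S_1,\dots,S_4$ *independently*, with $S_i$ distributed as $\chi_{\psi_i}$ conditioned on $Y$. Let $b_i$ be the constant value of $\langle\psi_i,\mathrm{dec}(z)\rangle$ on $S_i$.

Fix $i\ne l$, and condition on $Y,\psi_i,\psi_l$. Let $P$ be the joint distribution of $(\chi_{\psi_i},\chi_{\psi_l})$, and let $P'$ be the product of its marginals. Then $P'$ is the distribution of $(S_i,S_l)$. By Jensen's inequality, the mutual information satisfies

$$\sum_{s\in\operatorname{supp}P}P(s)\ln\frac{P(s)}{P'(s)}\ \ge\ -\ln P'(\operatorname{supp}P)\ \ge\ 1-P'(\operatorname{supp}P).$$

Two cubes that form a pair in the support of $P$ contain a common $y_k$. So, by (3), $S_i$ and $S_l$ are disjoint with probability at most $1/24$.

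There are six pairs. With probability at least $3/4$, the four cubes therefore intersect pairwise. By Lemma 2.4, with $M$ the set of all states, they then contain a common state $z$, and

$$b_1+b_2+b_3+b_4=\langle\psi_1+\psi_2+\psi_3+\psi_4,\ \mathrm{dec}(z)\rangle=0 .$$

Consequently,

$$\mathbb E\,(-1)^{b_1+b_2+b_3+b_4}\ge\tfrac34-\tfrac14=\tfrac12. \tag{4}$$

*Step 3: the parities are nearly unbiased.* Put $\beta(\psi)=\mathbb E[(-1)^{\langle\psi,x_k\rangle}\mid Y]$. Given $Y$ and the $\psi_i$, the bits $b_i$ are independent, and $(-1)^{b_i}$ has mean $\beta(\psi_i)$. Since $|\beta|\le1$, the left side of (4) is

$$\mathbb E\prod_{i=1}^4\beta(\psi_i)\ \le\ \mathbb E\,|\beta(\psi_1)\beta(\psi_2)|\ \le\ \mathbb E\,\beta(\psi_1)^2 .$$

Given $Y$, the vector $x_k$ is uniform on a set of some size $m(Y)$. Parseval's identity gives

$$\sum_{\psi\in\mathbb F_2^{n+1}}\beta(\psi)^2=\frac N{m(Y)} .$$

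For fixed $\varphi_1,\dots,\varphi_j$, these sets partition $\mathbb F_2^{n+1}$ into at most $r^j$ parts. The expectation of $N/m(Y)$ is the number of parts. As $|\Phi|=2^n$, we obtain $\mathbb E\,\beta(\psi_1)^2\le r^j/2^n$.

Together with (4), this gives $r^j\ge2^{n-1}$. Hence

$$n-1\le j\log_2r<24\ln2\,(\log_2r)^2<17(\log_2r)^2 . \qquad ∎$$

Theorem 4.2 follows from Lemma 4.3 and Proposition 4.6.

The argument uses only the conclusion of Lemma 2.2. So the theorem remains true if each clock cycle is evaluated exactly, for instance by a SAT solver, and cubes are used only to pass information from one cycle to the next.

## 5. Comparing with Initialised Circuits

Some design flows ignore all behaviour before initialisation. A circuit may then contain states that behave like no state of the design, which removes the obstacle of the previous sections. The cost reappears in the number of registers.

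**Proposition 5.1.** *Every controllable design $D$ has a circuit that agrees with $D$ after initialisation and on which GSTE is complete. The least number of registers of such a circuit is the diversity of $D$.*

*Proof.* The lower bound is Proposition 3.5. For the upper bound take $C_{\mathrm{id}}$, on which GSTE is complete by Lemma 3.6.

Each coordinate of $z\cdot w_q$ is a constant or a literal of $z$. It is constant on $\mathrm{enc}(Q)$, whereas no literal is, so it is a constant. Hence $z\cdot w_q=\mathrm{enc}(q)$ for all $z$. ∎

In particular, Theorem 4.2 does not extend to initialised circuits of unlimited size.

**Example 5.2.** A *sticky comparator* stores $q\in\{0,1\}^n$ and a flag $f$, which is its output. A load sets $q$ to the input and clears $f$. Any other step sets $f$ if the input equals $q$. This design is controllable and has a circuit with $O(n)$ gates.

Presenting the elements of a set $A$ and then reading the flag gives the test $f\vee[q\in A]$. For proper subsets $A\subset\{0,1\}^n$ these tests are non-constant and distinct, and no two are complementary. So completeness requires at least $2^{2^n}-1$ registers. ∎

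Completeness is a strong demand. We finally show that a single small graph can already be expensive, even with the help of refinement.

The design $\mathrm{Swap}_n$ stores a position $q\in\{0,1\}^n$. It has inputs $\mathsf{load}$ and $\mathsf x,\mathsf y\in\{0,1\}^n$, and the output $\mathsf{hit}=[q=\mathsf x]$. A load sets $q$ to $\mathsf x$, and we take $w_q$ to be a load of $q$. Any other step applies to $q$ the transposition of $\mathsf x$ and $\mathsf y$. This takes $O(n)$ gates.

The graph $J_n$ has constants $p\in\{0,1\}^n$ and the following edges, for $1\le i,j\le n$.

| Edge | Antecedent | Consequent |
|---|---|---|
| $\mathsf{init}\to v$ | $\mathsf{load}=1,\ \mathsf x_i=\neg p_i$ | none |
| $v\to v$ | $\mathsf{load}=0,\ \mathsf x_i=\neg p_i,\ \mathsf y_j=\neg p_j$ | none |
| $v\to v'$ | $\mathsf x=p$ | $\mathsf{hit}=0$ |

It states that a position which is never named is never reached.

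**Theorem 5.3.** *Let $n\ge3$, and let $C$ be a circuit with $m$ registers that agrees with $\mathrm{Swap}_n$ after initialisation. Suppose GSTE proves on $C$ a refinement of $J_n$ that has $r$ vertices and whose antecedents mention only inputs. Then $\max(m,r)>2^n/4$.*

*Proof.* Put $N=2^n$ and suppose $r\le N/4$. By Bertrand's postulate there is a prime $\ell$ with $N/4<\ell\le N/2$. For each set $U$ of $\ell$ positions, we construct a cube that contains representatives of exactly the positions in $U$.

Choose $q\in U$ and a word $\tau$ of transpositions within $U$ that acts as an $\ell$-cycle on $U$. Put $L=Nr$. For each $p\notin U$, the word $w_q\tau^L$ followed by a query $\mathsf x=p$ follows a path of $J_n$. The antecedents of the refinement mention only inputs. So Definition 4.1 gives a valuation and a single path of the refinement for this word, whose last consequent implies $\mathsf{hit}=0$.

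Let $v_p(t)$ be the vertex of that path after $w_q\tau^t$, for $0\le t\le L$. For each $p$, there are at most $r$ values of $t$ for which $v_p(t)$ does not occur again later in this sequence. There are fewer than $N$ choices of $p$. So some $t$ has the property that $v_p(t)$ occurs again for every $p\notin U$. Fix this $t$. Let $\alpha^p$ be the cube of Lemma 2.2 at $v_p(t)$, under the valuation chosen for $p$.

Fix a start state of $C$, and let $z$ be the state reached after $w_q\tau^t$. Then $z\in\alpha^p$. A shortest return to $v_p(t)$ by copies of $\tau$ uses at most $r$ copies. Hence $\alpha^p$ is closed under the word $\tau^{r!}$, and it contains $z\cdot\tau^{j\,r!}$ for all $j\ge0$. These states do not depend on $p$. Since $\ell$ is a prime larger than $r$, they represent all positions in $U$.

On the other hand, $\alpha^p$ contains no representative of $p$. The word $\tau$ fixes $p$, so such a state would give $\mathsf{hit}=1$ at the end of the path, contrary to Lemma 2.2.

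The cube $\bigcap_{p\notin U}\alpha^p$ therefore contains representatives of exactly the positions in $U$. Different sets $U$ give different non-empty cubes, so

$$3^m\ge\binom N\ell\ge\binom N{N/4}\ge4^{N/4}.$$

Thus $m\ge N/(2\log_23)>N/4$. ∎

The bound is tight up to a constant factor. The diversity of $\mathrm{Swap}_n$ is $2^n$, so by Proposition 5.1, $2^n$ registers suffice without any refinement.

## 6. Future Work

**The exact size of refinements.** For the accumulator, the least number of vertices lies between $2^{\Omega(\sqrt n)}$ and $2^{n+1}+1$. We have not closed this gap. Proposition 4.4 gives the larger order of magnitude for distinctions that do not depend on the symbolic constants. In the general case, the loss occurs in the conditioning step.

**Initialised circuits with internal case splits.** Theorem 5.3 restricts antecedents to inputs. We do not know a superpolynomial lower bound that combines initialised circuits of polynomial size with case splits on internal nodes.

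**Extensions of the algorithm.** It would be useful to know how backwards propagation and fairness [26] affect the characterisation in Theorem 3.2.

## 7. Conclusion

The faithful semantics of [8] explains why GSTE fails on a given netlist and assertion graph. We have shown that the cause can lie in the behaviour of the design, independently of both.

For controllable designs, information loss can be removed by passing to an equivalent circuit exactly when the output sequences are closed under majority. When this condition fails, refinement may be unavoidable. For a simple accumulator, every successful refinement has $2^{\Omega(\sqrt n)}$ vertices on every safe replacement.
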